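\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stability-preserving projections]{Stability-preserving projections and the Grace--Walsh--Szeg\H{o} Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projections of finite rank that preserve stability of complex polynomials: up to composition with stability preservers, each is a symmetrizer of Grace--Walsh--Szeg\H{o} type. Br\"and\'en and Wagner settled the case of averages over a permutation group. As a consequence we determine the idempotents among Ruelle's Grace-like polynomials. We also show that the symmetry and the circular region in the Coincidence Theorem are both forced by a condition on dimension alone.
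\end{abstract}

\maketitle

\section{Introduction and main results}

Much of the theory of zeros of polynomials in several variables rests on the following classical fact (see \cite{RS}). Let $\M_n$ be the space of \emph{multiaffine} polynomials in $\CC[z_1,\ldots,z_n]$, those of degree at most one in each variable.

\begin{PROP}[Grace--Walsh--Szeg\H{o}]\label{gws}
Let $\A$ be an open disc or half-plane and let $f\in\M_n$ be symmetric. Then for all $\zeta_1,\ldots,\zeta_n\in\A$ there exists $\zeta\in\A$ with
\begin{equation}\label{coin}
f(\zeta_1,\ldots,\zeta_n)=f(\zeta,\ldots,\zeta).
\end{equation}
\end{PROP}

Write $\HH$ for the open upper half-plane. A polynomial is \emph{stable} if it has no zero with all variables in $\HH$. A linear map \emph{preserves stability} if it sends each stable polynomial to a stable polynomial or to $0$. For $G\leq\Sym_n$ let $T_G=|G|^{-1}\sum_{\sigma\in G}\sigma$, acting on $\M_n$ by permuting variables. By Proposition \ref{gws}, the \emph{block symmetrizer}
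$$Y=T_{\Sym(S_1)}\cdots T_{\Sym(S_r)}$$
of a partition $S_1,\ldots,S_r$ of $\{1,\ldots,n\}$ preserves stability. Br\"and\'en and Wagner \cite[Theorem 6]{BW} proved that $T_G$ preserves stability only when it is a block symmetrizer, that is, when $G$ is orbit homogeneous. They deduced that if all $G$-invariant multiaffine polynomials satisfy \eqref{coin} on $\HH$, then they are all symmetric \cite[Theorem 2]{BW}.

We remove the group from these results. The operator $T_G$ is a projection, and we ask which projections, of any kind, preserve stability.

For positive integers $\kappa=(\kappa_1,\ldots,\kappa_r)$ let $\CC_\kappa[t]$ be the space of polynomials in $t_1,\ldots,t_r$ of degree at most $\kappa_j$ in $t_j$. For $r=0$ this is $\CC$. Suppose $|S_j|=\kappa_j$. Let $\Delta:\M_n\to\CC_\kappa[t]$ set $z_i=t_j$ for $i\in S_j$, and let $\Pol$ be its right inverse with values in the range of $Y$. Both maps preserve stability, $\Delta\Pol=1$, and $\Pol\Delta=Y$. Our main theorem says that every stability-preserving projection arises in the same way.

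\begin{THM}\label{main}
Let $\M$ be one of the spaces $\M_n$, $\CC_\gamma[z]$ or $\CC[z_1,\ldots,z_n]$, and let $P\neq0$ be a linear operator of finite rank on $\M$. The following are equivalent:
\begin{enumerate}
\item $P^2=P$ and $P$ preserves stability;
\item for some $\kappa$ there are stability-preserving linear maps
$$E:\CC_\kappa[t]\to\M,\qquad R:\M\to\CC_\kappa[t]\qquad\text{with}\qquad RE=1,\quad ER=P.$$
\end{enumerate}
The projection $P$ determines $\kappa$ up to the order of its entries.
\end{THM}

In particular $P=E'R'$ and $Y=R'E'$ for a block symmetrizer $Y$ and the stability preservers $E'=E\Delta$ and $R'=\Pol R$. The maps $E$ and $R$ are needed, since many such projections involve no symmetry. For instance, let $E_1:\CC_1[t]\to\M_n$ and $R_1:\M_n\to\CC_1[t]$ be any stability preservers with real coefficients such that $R_1E_1$ is invertible. Then $R_1E_1$ is a real M\"obius substitution, and $E_1(R_1E_1)^{-1}R_1$ is a stability-preserving projection.

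The stability preservers of the form $\sum c_\sigma\sigma$ correspond to the \emph{Grace-like polynomials} of Ruelle \cite{R}, which therefore form a semigroup \cite[Proposition 4]{BW}. Theorem \ref{main} gives its idempotents explicitly. The case $P=T_G$ below is \cite[Theorem 6]{BW}.

\begin{THM}\label{grace}
Let $P=\sum_{\sigma\in\Sym_n}c_\sigma\sigma$, with $c_\sigma\in\CC$, act on $\M_n$ as a nonzero projection. Then $P$ preserves stability if and only if it is a block symmetrizer.
\end{THM}

The converse to Proposition \ref{gws} also holds without a group, and for general regions. Its proof is elementary and independent of Theorem \ref{main}.

\begin{THM}\label{conv}
Let $n\geq2$, let $\A\subset\CC$ be open, nonempty and not dense, and let $V$ be a linear subspace of $\M_n$. Suppose that for all $f\in V$ and $\zeta_1,\ldots,\zeta_n\in\A$ there exists $\zeta\in\A$ satisfying \eqref{coin}. Then $\dim V\leq n+1$. If equality holds, then $V$ is the space of symmetric multiaffine polynomials and $\A$ is a disc or a half-plane.
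\end{THM}

The $G$-invariant multiaffine polynomials always form a space of dimension at least $n+1$, so this contains \cite[Theorem 2]{BW}.

Borcea and Br\"and\'en \cite{BB} characterized stability preservers by their symbols, and Leake \cite{L} recast this in terms of representations of $SL_2$. Wei \cite{Wei} classified the generators of stability-preserving semigroups on $\CC_\kappa[t]$. A series of recent papers \cite{WBGL,BGLW,RT,Wei,H}, in part using Rugh's complex Perron--Frobenius theory \cite{Rugh}, shows that under a strictness hypothesis the leading eigenvalue of a stability preserver is simple. Theorem \ref{main} describes what happens without strictness. If $T$ preserves stability on $\M_n$ and $T^m$ converges to a nonzero limit, then the fixed space of $T$ is a copy of some $\CC_\kappa[t]$. Ghosh and Zwonek \cite{GZ} studied holomorphic retracts of the tetrablock, which is the projectivized interior of the set of stable polynomials in $\M_2$. In form, Theorem \ref{main} resembles the theorem of Choi and Effros \cite{CE} on ranges of completely positive contractive projections.

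\section{Stability preservers on the range of a projection}

We use Hurwitz's theorem freely, as well as the fact that differentiation and specialization of a variable in $\overline\HH$ preserve stability. We also need the symbol theorem.

\begin{PROP}[Borcea--Br\"and\'en \cite{BB}]\label{symbol}
Let $T:\CC_\kappa[t]\to\CC[z_1,\ldots,z_n]$ be linear. If the polynomial $T\bigl(\prod_j(t_j+w_j)^{\kappa_j}\bigr)$ in $z$ and $w$ is stable, then $T$ preserves stability. The converse holds if $T$ has rank at least two.
\end{PROP}

Throughout this section $P$ is a stability-preserving projection on $\M_n$ whose range $V$ has dimension at least two. The letter $K$ denotes various positive constants.

Write $f\in\M_n$ as $F(x)\prod_j(z_j+i)$, where $x_j=(z_j-i)/(z_j+i)$. Then $f$ is stable exactly when $F$ has no zero in the open unit polydisc. Let $a_q$ be the operator $F(x)\mapsto F(qx)$, so that $a_q=q^\Omega$ with $\Omega$ the Euler operator in $x$. For $|q|<1$ it sends stable polynomials into the connected open set $O$ of those $f$ for which $F$ has no zero in the closed polydisc. Note that $a_0$ has rank one.

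Let $C$ be the closed cone consisting of $0$ and the stable elements of $V$, and let $C^\circ$ be its interior in $V$. The functional $\ell_*(v)=v(i,\ldots,i)$ has no zero on $C\setminus0$. Hence $0\notin C^\circ$, and by compactness
\begin{equation}\label{bdd}
\|v\|\leq K|\ell_*(v)|\qquad(v\in C).
\end{equation}
Put $J_q=Pa_q|_V$. For $|q|<1$ this maps $C\setminus0$ into the connected open set $P(O)\subseteq C^\circ$, and $J_q\to1$ as $q\to1$. So $C^\circ$ is connected and dense in $C$. Fix $v_*\in C^\circ$.

Let $\cS$ consist of $0$ and the operators $T$ on $V$ such that $Tv$ is stable for every $v\in C^\circ$. The elements of $\cS$ preserve stability, and every invertible stability preserver on $V$ belongs to $\cS$.

\begin{LMA}\label{hur}
\begin{enumerate}
\item Let $u$ range over a connected complex manifold $U$. Let $T(u)$ be either a product of nonzero elements $T_1(u),\ldots,T_k(u)$ of $\cS$, or $Pg(u)|_V$ where $g(u)$ sends stable elements of $\M_n$ to stable elements. Assume that the $T_j(u)$, or $g(u)$, are holomorphic in $u$. Then $(T(u)v)(z)$ vanishes everywhere or nowhere on $U\times C^\circ\times\HH^n$.
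\item The set $\cS$ is closed under limits, products and scalar multiples, and $\|T\|\leq K|\ell_*(Tv_*)|$ for $T\in\cS$.
\end{enumerate}
\end{LMA}

\begin{proof}
For (1), replace $T$ by $T_1J_qT_2\cdots J_qT_k$ or by $Pa_qg$, with $0<q<1$. The resulting function has no zero. Now let $q\to1$ and apply Hurwitz's theorem. In (2), products are covered by (1) and limits by Hurwitz's theorem. The inequality follows by compactness.
\end{proof}

Let $\cL$ be the set of operators $X$ on $V$ with $e^{\theta X}\in\cS$ for all $\theta\geq0$. By the Lie product formula it is a closed convex cone, and it contains the scalars. Let $\g$ be the real Lie algebra of the closed group $\Gamma=\{T\in SL(V):TC=C\}$, so that $\cL\cap-\cL=\g+\CC$. Put
$$W=\{N\in\g:iN\in\cL\}=\{N\in\g:e^{sN}\in\cS\text{ for all }s\in\overline\HH\}.$$
This is a closed convex cone, invariant under conjugation by $\Gamma$. Moreover $W\cap-W=0$. Indeed, if $\pm N\in W$ and $v\in C^\circ$, then the entire function $e^{sN}v/\ell_*(e^{sN}v)$ of $s$ is bounded by \eqref{bdd}, hence constant. So $N$ is a scalar of trace zero.

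Generators on $\M_n$ can be compressed to $V$, by the limit known in quantum mechanics as the Zeno product formula:
\begin{equation}\label{zeno}
\exp(\theta PL|_V)=\lim_{m\to\infty}\bigl(Pe^{\theta L/m}|_V\bigr)^m.
\end{equation}
Thus $PL|_V\in\cL$ whenever $e^{\theta L}$ preserves stability on $\M_n$ for all $\theta\geq0$. Since $e^{is\Omega}$ preserves stability for $s\in\overline\HH$, the traceless part $N_0$ of $iP\Omega|_V$ lies in $W$.

The next lemma is a version for $V$ of the spectral gap theorems of \cite{BGLW,Wei,H}. As in \cite{BGLW}, the gap comes from the Schwarz lemma.

\begin{LMA}\label{perron}
There is a projection $\Pi_0:v\mapsto\ell_0(v)v_0$ of rank one, which is a polynomial in $N_0$, such that
$$\|T\|\leq K|\ell_0(Tv_0)|\qquad(T\in\cS).$$
\end{LMA}

\begin{proof}
Let $C^*$ be the set of linear functionals on $V$ with no zero on $C^\circ$. It contains the evaluations at points of $\HH^n$, so it spans $V^*$. Since $v_*$ is an interior point, $\|\ell\|\leq K|\ell(v_*)|$ for $\ell\in C^*$.

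Let $T=J_{q_1}\cdots J_{q_m}$ with all $|q_j|<1$. For $v\in C\setminus0$ and $\ell\in C^*$ consider
\begin{equation}\label{two}
\frac{Tv}{\ell_*(Tv)}-\frac{Tv_*}{\ell_*(Tv_*)}\qquad\text{and}\qquad
\frac{\ell T}{\ell(Tv_*)}-\frac{\ell_*T}{\ell_*(Tv_*)}.
\end{equation}
We have $T(C\setminus0)\subseteq C^\circ$ and $\ell T\in C^*$. So both expressions are holomorphic in $q$ and bounded independently of $m$. Both vanish when some $q_j=0$, as $T$ then has rank one. By the Schwarz lemma their norms are at most $K|q_1\cdots q_m|$. Take $q_j=e^{-\theta/m}$ and let $m\to\infty$. By \eqref{zeno}, both expressions are $O(e^{-\theta})$ when $T$ is $U_\theta=\exp(-\theta P\Omega|_V)$.

Apply the second estimate to a basis of $V^*$ in $C^*$. It shows that $U_\theta$ is within $O(e^{-\theta}\|U_\theta\|)$ of an operator of rank one, so $\|\wedge^2U_\theta\|=O(e^{-\theta}\|U_\theta\|^2)$. List the eigenvalues $\lambda_1,\lambda_2,\ldots$ of $-P\Omega|_V$ with algebraic multiplicity, by decreasing real part. Comparing growth rates gives $\re\lambda_2\leq\re\lambda_1-1$. Hence $e^{-\theta\lambda_1}U_\theta$ converges to a spectral projection $\Pi_0\in\cS$ of rank one. Since $\Pi_0v_*$ is stable, $v_0$ is stable and $\ell_0(v_*)\neq0$.

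With $T=U_\theta$, apply $\ell_0$ to the first expression in \eqref{two}. Its first term becomes a multiple of $\ell_0(v)$, while its second term tends to $1/\ell_*(v_0)$. So $\ell_0(v)\neq0$ for all $v\in C\setminus0$. Evaluating the second expression at $v_0$ shows in the same way that $\ell(v_0)\neq0$ for all $\ell\in C^*$.

If now $0\neq T\in\cS$, then $\ell_*T\in C^*$. Therefore $Tv_0\in C\setminus0$ and $\ell_0(Tv_0)\neq0$. Compactness finishes the proof.
\end{proof}

\begin{LMA}\label{JM}
For every nonzero nilpotent operator $N\in\g$ there are $H,N'\in\g$ with $[H,N]=2N$, $[H,N']=-2N'$ and $[N,N']=H$.
\end{LMA}

\begin{proof}
Take a composition series of the complex $\g$-module $V$. Suppose that $0\neq X\in\g$ acts as zero on every factor, and let $X^k$ be its last nonzero power. Then $X^k=\lim_{\theta\to\infty}k!\,\theta^{-k}e^{\theta X}$ lies in $\cS$. As $\Pi_0$ preserves the series, $\ell_0(X^kv_0)=\tr(\Pi_0X^k)=0$. This contradicts Lemma \ref{perron}.

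So $\g$ acts faithfully on the direct sum of the factors, and is therefore reductive \cite[I, \S6.4]{Bo}. Its centre acts on each factor by scalars. Taking traces on the factors shows that $N$ lies in the semisimple algebra $[\g,\g]$. The assertion is now the Jacobson--Morozov theorem \cite[VIII, \S11.2]{Bo}.
\end{proof}

\section{Proof of the main result}

Call two spaces of polynomials \emph{stably isomorphic} if there is a linear bijection between them that preserves stability in both directions. The task is to show that $V$ is stably isomorphic to some $\CC_\kappa[t]$. We shall find a copy of $\fsl_2(\RR)$ in $\g$ under which $V$ is isotypic, and use it to split off one variable.

We keep the notation of Section 2. In Lemmas \ref{inj}--\ref{iso} we assume that \emph{$n$ is minimal}: no stability-preserving projection on $\M_{n-1}$ has range stably isomorphic to $V$.

Let operators $g$ on $\M_1$ act on $\M_n$ through the variable $z_1$, and put $\pi(g)=Pg|_V$. When describing $g$ we write $z$ and $\partial$ for $z_1$ and $\partial/\partial z_1$. A real $g$ with positive determinant is a M\"obius substitution $f\mapsto(cz+d)f\bigl(\frac{az+b}{cz+d}\bigr)$ preserving $\HH$. Let $\fs\cong\fsl_2(\RR)$ be the space of real traceless operators on $\M_1$.

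Call $X\in\g+\CC$ \emph{tame} if $X+c\in\cS$ for all real $c$ with $|c|$ sufficiently large. For $L\in\fs$, the operator $\pi(L)$ lies in $\g+\CC$ by \eqref{zeno}, and it is tame by Lemma \ref{hur}. Finally, for an operator $X$ on $V$ let
$$m_X(v,z)=(Xv)(z)/v(z)\qquad(v\in C^\circ,\ z\in\HH^n).$$
This holomorphic function is constant if $X$ is a scalar, and is an open map otherwise.

\begin{LMA}\label{inj}
If $0\neq L\in\fs$, then $\pi(L)$ is not a scalar.
\end{LMA}

\begin{proof}
For $\zeta,w\in\HH$ let $g_{\zeta,w}f=(z+w)f|_{z=\zeta}$. These operators span all operators on $\M_1$, and $\pi(1)=1$. By Lemma \ref{hur}(1), every $\pi(g_{\zeta,w})$ is a nonzero element of $\cS$.

Let $g$ be one of $g_{\zeta,w}$, $\partial$, $z\partial$ and $1-z\partial$, the last being evaluation at $0$. Then $g=BA$ for stability preservers $A:\M_n\to\M_{n-1}$ and $B:\M_{n-1}\to\M_n$. Suppose that $\pi(g)$ is a scalar $c\neq0$. Then $c^{-1}APB$ is a stability-preserving projection on $\M_{n-1}$ with range $AV$, and $A:V\to AV$ has inverse $c^{-1}PB$. This contradicts minimality. So none of these $\pi(g)$ is a nonzero scalar.

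Now suppose that $\pi(L)$ is a scalar. After conjugating $P$ by a real M\"obius substitution in $z_1$ and rescaling $L$, there are three cases.

(i) $L$ generates the rotations of $\HH$ about $i$. Then $g_{i,i}$ is a complex linear combination of $1$ and $L$. So $\pi(g_{i,i})$ is a nonzero scalar, a contradiction.

(ii) $L=z\partial-\frac12$. Then $\pi(z\partial)$ and $\pi(1-z\partial)$ are scalars with sum $1$, again a contradiction.

(iii) $L=\partial$. Then $\pi(\partial)=0$. Put $X=\pi(z\partial)$. Since
$$g_{\zeta,w}=(z+w)(1-z\partial)+\zeta z\partial+\zeta w\partial,$$
the operator $\theta^{-1}\pi(g_{\theta\zeta,\theta w})$ tends to $\zeta X+w(1-X)$ as $\theta\to\infty$. By Hurwitz's theorem, $\zeta m_X+w(1-m_X)\neq0$ for all $\zeta,w\in\HH$. This forces $m_X$ to take its values in $[0,1]$. Hence $X$ is a scalar, and we are in case (ii).
\end{proof}

\begin{LMA}\label{hyp}
For some $L\in\fs$ the eigenvalues of $\pi(L)$ do not all have the same real part.
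\end{LMA}

\begin{proof}
Suppose otherwise. Then there is a real linear form $\tau$ on $\fs$ such that every $X_L=\pi(L)-\tau(L)$ has purely imaginary spectrum. The quadratic form $-\tr X_L^2$ is positive semidefinite, and it vanishes exactly on
$$\mathfrak n=\{L\in\fs:X_L\text{ is nilpotent}\}.$$
So $\mathfrak n$ is a linear subspace. We show that $\dim\mathfrak n\leq1$ and also that $\dim\mathfrak n\geq2$.

Let $0\neq L\in\mathfrak n$. Then $X_L$ is a tame nilpotent element of $\g$, and it is nonzero by Lemma \ref{inj}. By Lemma \ref{JM} it is conjugate under $\Gamma$ to each of its positive multiples. Hence $X_L+c\in\cS$ for every real $c\neq0$, and $m_{X_L}$ omits $\RR\setminus0$. Being open, it omits $\RR$. For fixed $(v,z)$, the real linear form $L\mapsto\im m_{X_L}(v,z)$ is thus injective on $\mathfrak n$. So $\dim\mathfrak n\leq1$.

For the other inequality we show that $\mathfrak n$ contains a nonzero element of the plane spanned by $z\partial-\frac12$ and $\partial$. The same argument applies to all conjugates of this plane, and they have no line in common.

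Let $T(s)=\pi(1+(z+s)\partial)$, the compression of $f(z)\mapsto f(2z+s)$. If $T(s)$ is nilpotent for all $s\in\HH$, then so is $\pi(\partial)$, and $\partial\in\mathfrak n$. Otherwise Lemma \ref{hur} shows that the functions $m^{-1}\log|\ell_*(T(s)^mv_*)|$ are harmonic on $\HH$. It also shows that they converge to $\log\rho(s)$, where $\rho(s)$ is the spectral radius of $T(s)$. They are locally uniformly bounded above and $\rho\not\equiv0$, so $\log\rho$ is harmonic by Harnack's principle.

On some disc in $\HH$, $\rho$ is the modulus of a holomorphic branch of the eigenvalues. Since $\log\rho$ has a harmonic conjugate on $\HH$, this branch extends to a holomorphic function $\lambda$ on $\HH$ with $|\lambda|=\rho$. By the identity theorem, $\lambda(s)$ is an eigenvalue of $T(s)$ for every $s\in\HH$.

For real $s$ we have $T(s)=b(s)+X_{L_s}$, where $L_s=z\partial-\frac12+s\partial$ and $b(s)=\frac32+\tau(L_s)$. Extend $b$ to an affine function on $\CC$. Then $\re(\lambda(s)-b(s))\to0$ as $s$ approaches a real point, and $\lambda(s)=O(1+|s|)$. Schwarz reflection and Liouville's theorem give
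$$\lambda(s)=b(s)+i(\alpha s+\beta)\qquad\text{with }\alpha,\beta\in\RR.$$
Suppose $\alpha\neq0$ and put $s_0=-\beta/\alpha$. By continuity $T(s_0)$ has spectral radius $|b(s_0)|$. All its eigenvalues have real part $b(s_0)$, so they equal $b(s_0)$, and $L_{s_0}\in\mathfrak n$. If $\alpha=0$, letting $s\to\infty$ shows that $\pi(\partial)$ has spectral radius $|\tau(\partial)|$. Then $\partial\in\mathfrak n$ for the same reason.
\end{proof}

\begin{LMA}\label{triple}
There are a triple $N,H,N'\in\g$ as in Lemma \ref{JM}, with $0\neq N\in W$, and an operator $Z$ commuting with all three, such that $H+Z$ is tame.
\end{LMA}

\begin{proof}
Let $X=\pi(L)$ be as in Lemma \ref{hyp}. The group $e^{\theta\ad X}$, $\theta\in\RR$, preserves $W$ and its span $W-W$. We claim that $\ad X$ has an eigenvalue on $W-W$ with nonzero real part.

If not, $e^{\theta X}N_0e^{-\theta X}$ grows at most polynomially as $\theta\to\pm\infty$. For $x\in\RR$ let $V_x$ be the sum of the generalized eigenspaces of $X$ whose eigenvalues have real part $x$. Then $N_0$ preserves every $V_x$, and hence so does $\Pi_0$. Thus $v_0$ lies in a single $V_x$. By Lemma \ref{perron},
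$$\|e^{\theta(X-x)}\|\leq K|\ell_0(e^{\theta(X-x)}v_0)|,$$
and the right side grows at most polynomially in both directions. So $V=V_x$, contrary to the choice of $X$.

We now use the Perron--Frobenius theorem for cones \cite{SV}: if a semigroup $e^{\theta A}$ preserves a closed, convex, pointed cone with nonempty interior, then the largest real part of an eigenvalue of $A$ is an eigenvalue, with an eigenvector in the cone. Apply it to $A=\pm\ad X$ and multiply $X$ by a real number. We obtain a tame $X$ and $0\neq N\in W$ with $[X,N]=2N$. Such an $N$ is nilpotent, so Lemma \ref{JM} supplies $H$ and $N'$.

As $X-H$ commutes with $N$, it is a sum of eigenvectors of $\ad H$ with nonnegative eigenvalues, and its component $Z$ of eigenvalue $0$ commutes with the triple. Thus $e^{-\theta H}Xe^{\theta H}\to H+Z$ as $\theta\to\infty$. The limit is tame because $\cS$ is closed and invariant under conjugation by $\Gamma$.
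\end{proof}

The triple makes $V$ an $\fsl_2$-module. Let $Q_k$ be the spectral projection of $H$ for the eigenvalue $k$, and let $d\geq1$ be the largest eigenvalue. Then $Q_d=\lim_{\theta\to\infty}e^{\theta(H-d)}\in\cS$. Also $-N'\in W$, since $-N'$ is conjugate to $N$ under $\Gamma$. Computing in the $d$th symmetric power of $\CC^2$ gives
\begin{equation}\label{coef}
Q_d\,e^{sN}e^{\theta H}e^{-uN'}Q_d=(e^\theta-su\,e^{-\theta})^d\,Q_d.
\end{equation}

\begin{LMA}\label{iso}
Every irreducible $\fsl_2$-submodule of $V$ has highest weight $d$.
\end{LMA}

\begin{proof}
Let $\Pi$ be the projection onto the isotypic component of highest weight $d$. We first show that
\begin{equation}\label{dom}
\|T\|\leq K\|\Pi T\|\qquad(T\in\cS).
\end{equation}
The operator $H'=i(N-N')$ is conjugate to $H$ under $SL_2(\CC)$, and $N-N'\in W$. So $q^{d-H'}$ is a polynomial in $q$ whose values for $|q|<1$ are nonzero elements of $\cS$. Its value $Q$ at $q=0$ satisfies $Q=Q\Pi$. For $v\in C^\circ$, the polynomial $\ell_*(q^{d-H'}v)$ has no zero in $|q|<1$. For $v\in C\setminus0$ it is nonzero at $q=\frac12$, so by Hurwitz's theorem it is nonzero at $q=0$ as well. Thus $\Pi v\neq0$ for $v\in C\setminus0$, and \eqref{dom} follows by compactness.

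Next we show that $Z$ acts on $\Pi V$ as a real scalar. Choose a real $c$ with $0\neq H+Z+c\in\cS$. Differentiating \eqref{coef} at $\theta=0$ gives, for $s,u\in\HH$,
$$Q_d\,e^{sN}(H+Z+c)e^{-uN'}Q_d=(1-su)^d(\zeta+Z+c)Q_d,\qquad\zeta=d\,\frac{1+su}{1-su}.$$
Here $\zeta$ takes every nonreal value. By Lemma \ref{hur}(1), the holomorphic function $(ZQ_dv)(z)/(Q_dv)(z)$ on $C^\circ\times\HH^n$ takes only real values. It is therefore a real constant. Subtracting this constant from $Z$, we may assume that $ZQ_d=0$, and so $\Pi Z=Z\Pi=0$.

Now we show that $Z=0$. Since $Z\in\g+\CC$, we have $e^{\theta Z}\in\cS$ for all real $\theta$. This group is bounded by \eqref{dom}, so $Z$ is diagonalizable with purely imaginary eigenvalues. Let $k\in\RR$ and $X=H+Z-k$. As $X$ is tame, $1\pm\varepsilon X\in\cS$ for small $\varepsilon>0$. Hence
$$e^{-\theta X^2}=\lim_{m\to\infty}(1-\theta X^2/m)^m\in\cS\qquad(\theta\geq0).$$
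The operators $\Pi e^{-\theta X^2}=\Pi e^{-\theta(H-k)^2}$ are bounded, so by \eqref{dom} the operators $e^{-\theta X^2}$ are bounded too. On a joint eigenvector of $H$ and $Z$ with eigenvalues $k$ and $iy$ they act as $e^{\theta y^2}$. Thus $y=0$, and $Z=0$. Letting $\theta\to\infty$, we also find that $Q_k\in\cS$ for every $k$.

Finally, suppose that $V$ contains a highest weight vector of weight $j<d$. For $s,u\in\overline\HH$ the operator
$$T=Q_j\,e^{-uN'}e^{sN}Q_j=\sum_{k\geq0}\frac{(-su)^k}{k!^2}\,N'^{\,k}N^kQ_j$$
lies in $\cS$. It fixes that vector, so $T\neq0$. If $\Pi Q_j=0$ then $\Pi T=0$. Otherwise $\Pi T=\varphi(su)\Pi Q_j$ for a polynomial $\varphi$, which is nonconstant because $j<d$. Every complex number is a product of two elements of $\overline\HH$, so we can choose $s,u$ with $\Pi T=0$. In both cases \eqref{dom} is violated.
\end{proof}

The last ingredient is the Lie algebra $\g$ of the model spaces. It is defined because $\CC_\kappa[t]$ is stably isomorphic to the range of a block symmetrizer. The following lemma can also be read off from Wei's classification \cite{Wei}.

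\begin{LMA}\label{aut}
For $V=\CC_\kappa[t]$, the algebra $\g$ is the algebra $\mathfrak h\cong\fsl_2(\RR)^r$ of infinitesimal real M\"obius substitutions in the separate variables.
\end{LMA}

\begin{proof}
Clearly $\mathfrak h\subseteq\g$. If $\mathfrak h\neq\g$, then an $\mathfrak h$-invariant complement contains a weight vector that commutes with every $\partial/\partial t_j$. Such an operator has the form $c\,\partial^\alpha$, with $c\in\CC\setminus0$ and $0\neq\alpha\leq\kappa$. Then
$$e^{\theta c\partial^\alpha}t^\alpha=t^\alpha+\theta c\,\alpha!$$
is stable for every real $\theta$. If $|\alpha|\geq2$ this is impossible, since $t^\alpha$ takes on $\HH^r$ every value outside $[0,\infty)$. If $|\alpha|=1$ it forces $c\in\RR$, and then $c\,\partial^\alpha\in\mathfrak h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is clear that (2) implies (1). Assume (1), and let $V$ be the range of $P$. It suffices to find a stable isomorphism $E:\CC_\kappa[t]\to V$, for then we take $R=E^{-1}P$. The space $V$ lies in some $\CC_\gamma[z]$. Restricting $P$ to that space and passing to $\Pol P\Delta$, we may assume that $\M=\M_n$.

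We use induction on $\dim V$. If $\dim V=1$, then $V$ is spanned by a stable polynomial, because the stable polynomials span $\M_n$. We then take $r=0$.

Let $\dim V\geq2$. Replacing $V$ by a stably isomorphic space, we may assume that $n$ is minimal, so Lemmas \ref{triple} and \ref{iso} apply. The space $Q_dV$ is the range of the stability-preserving projection $Q_dP$, and it has dimension $(\dim V)/(d+1)$. By induction there is a stable isomorphism $E_0:\CC_\kappa[t]\to Q_dV$. Take a new variable $t_0$, and define $E:\CC_{(d,\kappa)}[t_0,t]\to V$ by comparing coefficients of $w$ in
$$E\bigl((t_0+w)^dp\bigr)=e^{-wN'}E_0p\qquad(p\in\CC_\kappa[t]).$$
By Lemma \ref{iso}, $E$ is a bijection. For $p=\prod_j(t_j+w_j)^{\kappa_j}$ and $w,w_j\in\HH$ the right side is stable. So $E$ preserves stability, by Proposition \ref{symbol}.

By \eqref{coef} with $\theta=0$, the inverse of $E$ is
$$E^{-1}v=t_0^d\,E_0^{-1}Q_d\,e^{-N/t_0}v.$$
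For $t_0\in\HH$ the operator $Q_de^{-N/t_0}$ is a nonzero element of $\cS$. Hence $E^{-1}v$ is stable for $v\in C^\circ$, and by continuity $E^{-1}$ preserves stability. This completes the induction.

For uniqueness, note that in (2) the map $E$ is a stable isomorphism onto $V$. By Lemma \ref{aut}, $\g\cong\fsl_2(\RR)^r$, and $V$ is its irreducible module of highest weight $\kappa$. Since $\g$ depends only on $V$, this determines $\kappa$ up to order.
\end{proof}

The proof uses finite dimensionality throughout. We do not know whether Theorem \ref{main} extends to projections of infinite rank on $\CC[z_1,\ldots,z_n]$ if the value $\kappa_j=\infty$ is allowed.

\section{Grace-like idempotents and coincidence}

We need two facts about a homogeneous multiaffine stable polynomial \cite[Sections 6 and 7]{COSW}. Its nonzero coefficients all have the same argument, and its support is the set of bases of a matroid.

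\begin{proof}[Proof of Theorem \ref{grace}]
Block symmetrizers preserve stability, so assume conversely that $P$ does. Put $c=\sum c_\sigma$. Then $(Pf)(i,\ldots,i)=cf(i,\ldots,i)$, and $Pf$ is stable for some $f$, so $c\neq0$. Since $P1=c$ and $P^2=P$, we have $c=1$. Thus the range $V$ contains $1$ and $z_1+\cdots+z_n$. Each $Pz_j$ is a stable linear form with coefficient sum $1$, so its coefficients are nonnegative. On linear forms $P$ is therefore an idempotent doubly stochastic matrix. Such a matrix averages over the blocks of a partition $S_1,\ldots,S_r$.

By Proposition \ref{symbol}, the homogeneous polynomial $P\prod_j(z_j+w_j)$ is stable. Its matroid has the basis $\{w_1,\ldots,w_n\}$, in which $w_j$ can be exchanged for $z_i$ only if $i$ and $j$ lie in the same block. So $\{z_i,w_i:i\in S_k\}$ has rank $|S_k|$, and every basis has exactly $|S_k|$ elements in this set. In other words, $P$ preserves the degree in each block of variables.

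The operator $P$ commutes with the diagonal $\fsl_2(\RR)$, which is generated by $\sum_i\partial_i$ and $\sum_iz_i(1-z_i\partial_i)$. The parts of these sums that belong to different blocks shift different block degrees, so $P$ commutes with each part. Hence $V$ is a module for $\mathfrak h'=\fsl_2(\RR)^r$, with one factor for each block. Let $Y$ be the block symmetrizer of the partition. Then $V$ contains the submodule $Y\M_n$ generated by $1$, and $\mathfrak h'$ embeds in $\g$.

By Theorem \ref{main} and Lemma \ref{aut}, $\g\cong\fsl_2(\RR)^{r'}$, and $V$ is a tensor product of $r'$ nontrivial irreducible modules, one for each factor. The diagonal $\fsl_2(\RR)$ projects to each factor either trivially or isomorphically. Its lowest weight space in $V$ consists of the constants, so no projection is trivial. The next weight space thus has dimension $r'$. It consists of the linear forms in $V$, so $r'=r$ and $\mathfrak h'=\g$.

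Therefore $V$ is irreducible under $\mathfrak h'$, and $V=Y\M_n$. This module occurs only once in $\M_n$, so there is only one $\mathfrak h'$-equivariant projection onto it. Hence $P=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
If $f\in V$ vanishes on the diagonal, then it vanishes on $\A^n$, so $f=0$. Restriction to the diagonal therefore embeds $V$ in the univariate polynomials of degree at most $n$, and $\dim V\leq n+1$.

Assume equality, and let $F_w\in V$ be the element that restricts to $(t-w)^n$. It depends polynomially on $w$, and it has no zero in $\A^n$ when $w\notin\A$. Let $w\in\partial\A$ lie on the boundary of an open disc contained in $\A$. Write this disc as $\phi(\HH)$, with $\phi(y)=w+b/(y+i)$. The polynomial
$$\tilde F(y)=b^{-n}F_w(\phi(y_1),\ldots,\phi(y_n))\prod_j(y_j+i)$$
is stable and equals $1$ on the diagonal. Its top homogeneous part is stable by Hurwitz's theorem, so it does not vanish at $(i,\ldots,i)$. Hence $\tilde F=1$, which means that $F_w=\prod_j(z_j-w)$.

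Such points $w$ are dense in $\partial\A$, and $\partial\A$ is infinite because it separates the plane. So the identity holds for all $w$, and $V$ is the space of symmetric multiaffine polynomials.

Now let $w\in\CC\setminus\A$, and apply \eqref{coin} to the polynomials
$$\Bigl(\frac1n\sum_j\frac1{z_j-w}-c\Bigr)\prod_j(z_j-w)\qquad(c\in\CC).$$
We see that the image $\A_w$ of $\A$ under $z\mapsto1/(z-w)$ contains the mean of any $n$ of its points. Being open, it is convex. It is classical that this makes $\A$ a circular region (compare \cite{Z}); here is a short argument.

Take $w\in\partial\A$. Then $B=\A_w$ is convex, unbounded, and disjoint from some open half-plane $D$. For $p\in D\setminus0$, the image of $B$ under $y\mapsto1/(y-p)$ is an affine image of $\A_{w+1/p}$. So it is convex, and it has $0$ on its boundary. It follows that for each $a\in B$, the ray from $a$ pointing directly away from $p$ lies in $B$. As $p$ varies, these rays fill the open half-plane bounded by the line through $a$ parallel to $\partial D$, on the side away from $D$. Thus $B$ is a half-plane, and $\A$ is a disc or a half-plane.
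\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability}, Invent. Math. \textbf{177} (2009), 541--569.

\bibitem{Bo} N. Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapters 1--3 and 7--9, Springer.

\bibitem{BW} P. Br\"and\'en and D. G. Wagner, \emph{A converse to the Grace--Walsh--Szeg\H{o} theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 447--453; arXiv:0809.3225.

\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu and B. Wong, \emph{Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.

\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

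\bibitem{GZ} G. Ghosh and W. Zwonek, \emph{Holomorphic retracts in the Lie ball and the tetrablock}, arXiv:2406.18396.

\bibitem{H} J. Hofgard, \emph{The geometry of Lee--Yang tensors}, arXiv:2610.09485.

\bibitem{L} J. Leake, \emph{A representation theoretic explanation of the Borcea--Br\"and\'en characterization}, arXiv:1706.06168.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford Univ. Press, 2002.

\bibitem{RT} C. Rayudu and J. Takahashi, \emph{Spectral gap of Lee--Yang Hamiltonians}, arXiv:2607.10765.

\bibitem{R} D. Ruelle, \emph{Grace-like polynomials}, in Foundations of Computational Mathematics (Hong Kong, 2000), World Scientific, 2002, 405--421.

\bibitem{Rugh} H. H. Rugh, \emph{Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory}, Ann. of Math. \textbf{171} (2010), 1707--1752.

\bibitem{SV} H. Schneider and M. Vidyasagar, \emph{Cross-positive matrices}, SIAM J. Numer. Anal. \textbf{7} (1970), 508--519.

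\bibitem{Wei} D. Wei, \emph{Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation}, arXiv:2609.26802.

\bibitem{WBGL} B. Wong, S. Bravyi, D. Gosset and Y. Liu, \emph{Lee--Yang tensors and Hamiltonian complexity}, arXiv:2602.03605.

\bibitem{Z} S. P. Zervos, \emph{Aspects modernes de la localisation des z\'eros des polyn\^omes d'une variable}, Ann. Sci. \'Ecole Norm. Sup. \textbf{77} (1960), 303--410.

\end{thebibliography}

\end{document}
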